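\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Se}{\mathcal{S}}
\newcommand{\Te}{\mathcal{T}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Large Deviations along Hardy--Littlewood--P\'olya Sequences]{Large Deviations along Hardy--Littlewood--P\'olya Sequences: Rate Function and Hausdorff Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $s_1<s_2<\cdots$ be the products of powers of $m\ge2$ pairwise coprime bases, for instance the numbers $2^a3^b$. For random $x$, the points $s_nx \bmod 1$ are known to obey a strong law, a central limit theorem and a law of the iterated logarithm. We solve the corresponding large deviation problem. The averages of every continuous function satisfy a large deviation principle with speed $\log s_N$, and the rate function is an $m$-th root on either side of the mean. The probability that the first $N$ points have discrepancy at least $t\in(0,1)$ is $s_N^{-t^{1/m}+o(1)}$. We also determine the Hausdorff dimensions of the associated exceptional sets, which yields a sharp form of Rudolph's theorem for measures without any invariance.
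\end{abstract}

\maketitle

\section{Introduction and Background}

A sequence is \emph{uniformly distributed} on the circle $\T=\R/\Z$ if it visits every arc with a frequency equal to the length of the arc. By a theorem of Weyl, $(s_nx)$ has this property for almost every $x$ whenever $(s_n)$ is a strictly increasing sequence of integers. Finer statements depend on the growth and the arithmetic of $(s_n)$. The best understood case is $s_n=2^n$, where the binary digits of $x$ supply independent random variables. All the classical limit theorems hold there, and a fixed deviation from uniformity among the first $N$ points has a probability that is exponentially small in $N$.

The next case is that of several bases, such as the sequence $1,2,3,4,6,8,9,12,\dots$ of the numbers $2^a3^b$. The typical behaviour of $(s_nx)$ still resembles that of independent points. Rare events cannot follow this pattern, because the first $N$ points are essentially determined by about $\sqrt N$ digits of $x$. This leads to the question that we answer here: how likely is it that these points are far from uniform?

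There is an apparent obstacle. For a single base, large deviations are described by the entropies of invariant measures. For several bases the invariant measures have not been classified, which is Furstenberg's problem. Nevertheless, the rate can be found. If one multiple $Qx$ is prescribed to within $e^{-D}$, then so are, roughly, the points $hQx$ for all terms $h\le e^D$ of the sequence. This event has probability about $e^{-D}$, and it controls a simplex of exponents whose volume is proportional to $D^m$, where $m$ is the number of bases. We show that no mechanism is more efficient, up to a factor $1+o(1)$ in the exponent.

The question is also one about large values of exponential sums, as they occur in the circle method. Our bound allows arbitrary bounded coefficients, so it applies to binary additive problems averaged over only $\Oh((\log X)^m)$ shifts up to $X$.

Section~\ref{sec:existing} fixes the notation and describes earlier work, and Section~\ref{sec:main} states the results. The upper bound, which is the main step, occupies Sections~\ref{sec:digits} and~\ref{sec:upper}. A matching construction is given in Section~\ref{sec:lower}, and the theorems are deduced in Sections~\ref{sec:ldp} and~\ref{sec:dim}. Section~\ref{sec:conclusion} lists what remains open.

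\section{Terminology and Existing Results}\label{sec:existing}

Fix $m\ge2$ pairwise coprime integers $p_1,\dots,p_m\ge2$, the \emph{bases}. The elements $s_1<s_2<\cdots$ of
\[
\Se=\{p_1^{a_1}\cdots p_m^{a_m}: a_1,\dots,a_m\in\Z_{\ge0}\}
\]
form a \emph{Hardy--Littlewood--P\'olya sequence}. We write $\lambda$ for Lebesgue measure on $\T$ and $e(x)=e^{2\pi ix}$. The following quantities measure the distribution of $(s_nx)$.
\begin{itemize}
\item The \emph{averages} of a function $f$ are $A_Nf(x)=\frac1N\sum_{n\le N}f(s_nx)$.
\item The \emph{discrepancy} $\Delta_N(x)$ is the supremum of $|A_N1_J(x)-\lambda(J)|$ over all arcs $J$.
\item The \emph{singular mass} $\sigma(x)$ is the supremum, over all weak limit points $\mu$ of the measures $\frac1N\sum_{n\le N}\delta_{s_nx}$, of the total mass of the part of $\mu$ that is singular to $\lambda$.
\end{itemize}
A probability measure on $\T$ is \emph{invariant} if it is preserved by each of the maps $x\mapsto p_ix$. Functions $Y_N\colon\T\to\R$ satisfy a \emph{large deviation principle} with speed $v_N$ and rate function $I$ if
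\[
-\inf_{B^\circ}I\le\liminf_{N\to\infty}\frac{\log\lambda\{Y_N\in B\}}{v_N}
\le\limsup_{N\to\infty}\frac{\log\lambda\{Y_N\in B\}}{v_N}\le-\inf_{\overline B}I
\]
for every Borel set $B\subseteq\R$.

Furstenberg~\cite{Fu} proved that $(s_nx)$ is dense for every irrational $x$. The strong law for $A_Nf$ is due to Marstrand~\cite{Ma} for bounded $f$ and to Nair~\cite{Na} for integrable $f$. Gundy and Varopoulos~\cite{GV} bounded all moments of trigonometric sums with such frequencies. Philipp~\cite{Ph} obtained the law of the iterated logarithm for the discrepancy, and Fukuyama and Petit~\cite{FP} proved the central limit theorem. Large deviations of lacunary sums were studied by Aistleitner, Gantert, Kabluchko, Prochno and Ramanan~\cite{AGKPR}. There the speed is $N$, and for $s_n=q^n$ the rate function depends on $q$. To our knowledge, no large deviation principle was known for two or more bases. At the extreme end of the range, Krenn, Ralaivaosaona and Wagner~\cite{KRW} showed for $m=2$ that the set on which $\sum_{n\le N}(1-\cos2\pi s_nx)=\Oh(\log s_N)$ has measure at most $s_N^{-1+o(1)}$.

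Rudolph~\cite{Ru} proved that $\lambda$ is the only ergodic invariant measure of positive entropy, and Host~\cite{Ho} gave another proof. The effective version by Bourgain, Lindenstrauss, Michel and Venkatesh~\cite{BLMV} says, roughly, that a measure of dimension $s$ at a small scale has a dilate by an element of $\Se$ that dominates $s\lambda$ on smooth test functions. For the bases $2$ and $3$, Fan, Queff\'elec and Queff\'elec~\cite{FQQ} showed that the set of $x$ for which $(s_nx)$ is not uniformly distributed has Hausdorff dimension at least $0.451621$. Usuki~\cite{Us} worked with two bases and averages over squares of exponents. He showed that these diverge on a set of dimension~$1$, and that the points having a limit measure of entropy at most $t$ form a set of dimension $\Oh(\sqrt t)$.

\section{Main Results}\label{sec:main}

We begin with trigonometric sums, for which the size of the deviation may also tend slowly to zero. Note that $\log s_N\sim(m!\,N\prod_i\log p_i)^{1/m}$.

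\begin{thm}\label{thm:cos}
Let $t_N>0$ satisfy $\sup_Nt_N<1$ and $\log t_N=o(\log N)$. Then
\[
\lambda\Big\{x:\sum_{n\le N}\cos(2\pi s_nx)\ge t_NN\Big\}
=\exp\big(-(1+o(1))\,t_N^{1/m}\log s_N\big).
\]
The upper bound also holds for the set on which $|\sum_{n\le N}c_ne(s_nx)|\ge t_NN$, uniformly for complex coefficients with $|c_n|\le1$.
\end{thm}

For a continuous function $f\colon\T\to\R$ with $\int f\,d\lambda=0$, let $M^+\ge0$ and $M^-\le0$ be the maximum and the minimum of $\int f\,d\mu$ over all invariant measures $\mu$. For example, $M^+=f(0)$ if $f$ is largest at $0$. These two numbers are all that the rate function retains of $f$ and of the individual bases.

\begin{thm}\label{thm:ldp}
For every continuous $f\colon\T\to\R$ with $\int f\,d\lambda=0$, the averages $A_Nf$ satisfy a large deviation principle with speed $\log s_N$ and rate function
\[
I_f(t)=\begin{cases}
(t/M^+)^{1/m}&\text{if }0<t\le M^+,\\
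0&\text{if }t=0,\\
(t/M^-)^{1/m}&\text{if }M^-\le t<0,\\
\infty&\text{otherwise.}
\end{cases}
\]
\end{thm}

\begin{thm}\label{thm:disc}
For fixed $0<t<1$, we have $\lambda\{\Delta_N\ge t\}=s_N^{-t^{1/m}+o(1)}$.
\end{thm}

The same exponents govern the size of the sets on which deviations occur infinitely often.

\begin{thm}\label{thm:dim}
Let $f$ be as in Theorem~\ref{thm:ldp}. For $0<t\le M^+$,
\[
\dim_H\{x:\limsup_{N\to\infty}A_Nf(x)=t\}=1-(t/M^+)^{1/m}.
\]
For $0<t\le1$,
\[
\dim_H\{x:\limsup_{N\to\infty}\Delta_N(x)=t\}=\dim_H\{x:\sigma(x)=t\}=1-t^{1/m}.
\]
All three formulas remain true with ``$\ge t$'' in place of ``$=t$''.
\end{thm}

In particular, the exceptional set considered in~\cite{FQQ} has dimension~$1$. Theorem~\ref{thm:dim} also gives the best possible constant in the following statement of Rudolph's type.

\begin{thm}\label{thm:rudolph}
Let $0<s<1$, and let $\nu$ be a probability measure on $\T$ that vanishes on all Borel sets of dimension less than $s$. For $\nu$-almost every $x$, every limit point $\mu$ of $\frac1N\sum_{n\le N}\delta_{s_nx}$ satisfies
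\[
\mu\ge\big(1-(1-s)^m\big)\lambda.
\]
For no value of $s$ can the constant be increased.
\end{thm}

Finally, we record the consequence for binary problems.

\begin{thm}\label{thm:corr}
Fix $0<\delta\le\frac12$. Let $a,b\colon\Z\to\mathbb{C}$ be supported in $[1,X]$ and bounded by $1$, and suppose that $|\sum_na(n)e(nx)|\le X^{1-\delta}$ for all $x$. Then, as $X\to\infty$,
\[
\frac1{|\Se\cap[1,X]|}\sum_{h\in\Se\cap[1,X]}\Big|\sum_na(n)\overline{b(n+h)}\Big|\le\big((1-2\delta)^m+o(1)\big)X.
\]
\end{thm}

The proofs are elementary and use neither Rudolph's theorem nor Diophantine approximation. The orthogonality in Lemma~\ref{lem:orth} is the idea of Host~\cite{Ho}, also used in~\cite{BLMV}. Splitting a sum over $\Se$ according to one exponent, and bounding an exceptional set by counting forced digits, is done in~\cite{KRW}. The sharp constant comes from the inductive step in Lemma~\ref{lem:sweep}.

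\section{Large Values Force Digits}\label{sec:digits}

Let $\Te_K$ be the set of real trigonometric polynomials $f$ of degree at most $K$ with $\int f\,d\lambda=0$ and $f\le1$. It contains $0$. The Fourier coefficients of its elements are bounded by $\int|f|\,d\lambda=2\int\max(f,0)\,d\lambda\le2$.

Given integers $p\ge2$ and $r\ge1$, put
\[
\|g\|_{p,r}=\sup_{y\in\T}\Big(\sum_{v\bmod p^r}|g(y+v/p^r)|^2\Big)^{1/2}.
\]
This is a norm on continuous functions. It does not increase when $g(y)$ is replaced by $g(hy)$ with $h$ coprime to $p$, since multiplication by $h$ permutes the residues $v$. The point of our first lemma is that its bound does not depend on $r$.

\begin{lem}\label{lem:orth}
Let $p,q\ge2$ be coprime, let $R\ge1$ satisfy $q^R\equiv1\pmod{p^r}$, and let $f_0,\dots,f_{R-1}\in\Te_K$. Then
\[
g(y)=\frac1R\sum_{a=0}^{R-1}f_a(q^ay)
\]
satisfies $\|g\|_{p,r}\le C$, where $C$ depends only on $p$, $q$ and $K$.
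\end{lem}

\begin{proof}
Write $g=\sum_{1\le|n|\le K}g_n$ with $g_n(y)=R^{-1}\sum_a\hat f_a(n)e(nq^ay)$. Let $\tau$ be the order of $q$ modulo $d=p^r/\gcd(n,p^r)$. Since $\tau$ divides $R$, orthogonality gives
\[
\|g_n\|_{p,r}^2\le\frac{4p^r}{R^2}\,\#\{(a,a'):p^r\mid n(q^a-q^{a'})\}=\frac{4p^r}{\tau}.
\]
Let $\ell$ be a prime factor of $p$ and put $w=q^{2(\ell-1)}$. Then $w\equiv1\pmod\ell$, and $w\equiv1\pmod4$ if $\ell=2$. The $\ell$-adic valuation therefore satisfies
\[
v_\ell(d)\le v_\ell(q^\tau-1)\le v_\ell(w^\tau-1)=v_\ell(w-1)+v_\ell(\tau).
\]
Hence $p^r/K\le d\le c_0\tau$ with $c_0$ depending only on $p$ and $q$. It follows that $\|g_n\|_{p,r}^2\le4Kc_0$, and we sum over $n$.
\end{proof}

Thus a coset of $p^{-r}\Z/\Z$ contains only a few points at which such a function is large. If $p^ry$ is known, then a large value at $y$ leaves only a few possibilities for the first $r$ digits of $y$ in base $p$. The next lemma adds up these restrictions.

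\begin{lem}\label{lem:digits}
Let $0<\eps,\eta<1$, and let $B_0,B_1,\dots\subseteq\T$ be Borel sets, each of which meets every coset of $p^{-r}\Z/\Z$ in at most $\eps p^{\eta r}$ points. For all integers $b,j\ge0$ and every Borel set $E\subseteq\T$,
\[
\lambda\{x:p^bx\in E,\text{ and }p^ax\in B_a\text{ for at least $j$ indices }a<b\}
\le p^re^{\eps b}p^{-(1-\eta)j}\lambda(E).
\]
\end{lem}

\begin{proof}
The claim is trivial for $j\le r$. Otherwise put $n=\lceil(j-r)/r\rceil$. At least $j-r$ of the indices in question are at most $b-r$, and $n$ of these lie in one residue class modulo $r$. So we can select indices $b>a_1>\dots>a_n\ge0$, with all consecutive differences at least $r$, such that $p^{a_i}x\in B_{a_i}$ for every $i$.

For any Borel set $E'$ and any $a$, we have
\[
\lambda\{x:p^ax\in B_a,\ p^{a+r}x\in E'\}
=\int_{E'}\frac{\#\{y\in B_a:p^ry=z\}}{p^r}\,dz\le\eps p^{-(1-\eta)r}\lambda(E').
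\]
The conditions at $b,a_1,\dots,a_{i-1}$ depend only on $p^{a_i+r}x$. By induction, a given selection therefore accounts for measure at most $(\eps p^{-(1-\eta)r})^n\lambda(E)$. There are at most $\binom bn\le\eps^{-n}(1+\eps)^b$ selections, and $rn\ge j-r$.
\end{proof}

\section{Estimating the Exceptional Set}\label{sec:upper}

For $0\le k\le m$, let $\Se_k(L)$ be the set of numbers $p_1^{a_1}\cdots p_k^{a_k}\le e^L$, and put
\[
\kappa_k=\frac1{k!\,\log p_1\cdots\log p_k}.
\]
In particular $\Se_0(L)=\{1\}$ and $\kappa_0=1$. We omit the index when $k=m$. Comparing the number of lattice points in a simplex with its volume gives
\begin{equation}\label{eq:count}
\kappa_kL^k\le|\Se_k(L)|\le\kappa_kL^k+\Oh(L^{k-1})\qquad(L\ge1).
\end{equation}
All our upper bounds follow from one estimate.

\begin{prop}\label{prop:upper}
Let $K\ge1$ and $0<\eta<1$. There is a $\gamma>0$ such that the following holds for all sufficiently large $L$. For any $0\le D\le L$ and any functions $f_h\in\Te_K$,
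\[
\lambda\Big\{x:\sum_{h\in\Se(L)}f_h(hx)>\kappa D^m+L^{m-\gamma}\Big\}\le\exp\big(-(1-\eta)D+L^{1-\gamma}\big).
\]
\end{prop}

Here is the plan. Think of $D$ as a budget, where an event of measure $e^{-D}$ costs $D$. We cut the sum into slices according to the exponent of one base $p$. By Lemma~\ref{lem:digits}, every large slice costs about $\log p$, and this cost is added to that of any event concerning slices with higher exponents. A slice that is preceded by $j$ large ones thus has only the budget $D-j\log p$ left. By induction on the number of bases, its size is at most about $\kappa_{m-1}(D-j\log p)^{m-1}$, and the sum of these bounds over $j$ is about $\kappa_mD^m$. Lemma~\ref{lem:orth} requires a second base even at the bottom of the induction. We keep one available by grouping the outermost slices into thin bands.

We first fix the parameters. Let $P=p_1\cdots p_m$ and
\[
\eps=L^{-2\gamma},\qquad r=\Big\lceil\frac{6\log(1/\eps)}{\eta\log2}\Big\rceil,\qquad R=\varphi(P^r),
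\]
where $\varphi$ is Euler's function. Choose $0<\gamma\le\frac1{10}$ so small that $P^r\le L^{1/2}$ for large $L$. Then
\begin{equation}\label{eq:param}
R\le L^{1/2},\qquad p_i^r\le L^{1/2},\qquad \eps\ge L^{-1/5},\qquad \eps p_i^{\eta r}\ge\eps^{-5},
\end{equation}
and $p_j^R\equiv1\pmod{p_i^r}$ for $i\ne j$. We call a function $G\colon\T\to\R$ \emph{$k$-controlled} with constant $c$ if
\[
\lambda\{G>\kappa_kD^k+c\eps L^k\}\le\exp\big(-(1-\eta)D+c\eps L\big)\qquad\text{for all }0\le D\le L.
\]
With the convention $0^0=1$, every continuous function $G\le1$ is $0$-controlled.

\begin{lem}\label{lem:sweep}
Let $1\le k\le m$ and $p=p_k$, and let $W$ be an integer with $1\le W\le L^{1/2}$. Let $F_0,F_1,\dots$ be continuous real functions on $\T$ with $F_a=0$ for $a>L/\log p$. Suppose that, for some $c\ge1$:
\begin{enumerate}
\item[(a)] $F_a\le cL^{k-1}$ for all $a$;
\item[(b)] each set $B_a=\{F_a>\eps L^{k-1}\}$ meets every coset of $p^{-r}\Z/\Z$ in at most $\eps^{-5}$ points;
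\item[(c)] for all $b\ge0$ and all $I\subseteq\{0,\dots,W-1\}$ with $|I|\ge\eps W$, the function
\[
F_{b,I}(y)=\frac1{|I|}\sum_{i\in I}F_{b+i}(p^iy)
\]
is $(k-1)$-controlled with constant $c$.
\end{enumerate}
Then, for large $L$, the function $\sum_aF_a(p^ax)$ is $k$-controlled, with a constant that depends only on $c$ and the bases.
\end{lem}

\begin{proof}
Put $\ell=\log p$ and fix $0\le D\le L$. Call an index $a$ \emph{large} for $x$ if $p^ax\in B_a$. A \emph{band} is a set $\{b,\dots,b+W-1\}$, where $b\le L/\ell$ is a multiple of $W$. Let $j_b=j_b(x)$ be the number of large indices below $b$, and let $I_b=I_b(x)$ be the set of $i<W$ for which $b+i$ is large.

For every band, we discard the following sets of $x$:
\begin{itemize}
\item the set on which $j_b\ell>D$;
\item for each integer $0\le j\le D/\ell$ and each $I$ as in (c), the set on which $j_b\ge j$ and
\[
F_{b,I}(p^bx)>\kappa_{k-1}(D-j\ell)^{k-1}+c\eps L^{k-1}.
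\]
\end{itemize}
By (b) and \eqref{eq:param}, Lemma~\ref{lem:digits} applies. A set of the first kind has measure at most $p^re^{\eps b}e^{-(1-\eta)D}$. By (c), a set of the second kind has measure at most
\[
p^re^{\eps b}e^{-(1-\eta)j\ell}\cdot e^{-(1-\eta)(D-j\ell)+c\eps L}.
\]
There are $\Oh(2^WL^2)$ sets in all. In view of \eqref{eq:param}, their union has measure at most $\exp(-(1-\eta)D+\Oh(\eps L))$.

Now let $x$ lie outside this union. The indices that are not large contribute at most $\Oh(\eps L^k)$ to $\sum_aF_a(p^ax)$. The bands with $|I_b|<\eps W$ contain $\Oh(\eps L)$ large indices altogether, so by (a) these also contribute at most $\Oh(\eps L^k)$. The large indices of any other band contribute
\[
|I_b|\,F_{b,I_b}(p^bx)\le|I_b|\big(\kappa_{k-1}(D-j_b\ell)^{k-1}+c\eps L^{k-1}\big).
\]
Number all large indices $0,1,2,\dots$ in increasing order. An index in the band starting at $b$ receives a number $j<j_b+W$, and so $0\le D-j_b\ell\le D+W\ell-j\ell$. Consequently
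\begin{align*}
\sum_aF_a(p^ax)&\le\kappa_{k-1}\sum_{0\le j\le D/\ell+W}(D+W\ell-j\ell)^{k-1}+\Oh(\eps L^k)\\
&\le\frac{\kappa_{k-1}}{k\ell}D^k+\Oh(L^{k-1/2})+\Oh(\eps L^k)=\kappa_kD^k+\Oh(\eps L^k).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Call a function \emph{thick} if it has the form
\[
g(y)=\frac1{|I|}\sum_{i\in I}\phi_i(p_m^iy),\qquad I\subseteq\{0,\dots,R-1\},\quad|I|\ge\eps R,\quad\phi_i\in\Te_K.
\]
The zero function is thick. A thick function satisfies $g\le1$, and Lemma~\ref{lem:orth} gives $\|g\|_{p_k,r}=\Oh_K(1/\eps)$ for every $k<m$.

We claim that for $0\le k<m$, every sum $\sum_{h\in\Se_k(L)}g_h(hx)$ with thick $g_h$ is $k$-controlled, with a constant depending only on the bases. This is clear for $k=0$. For $k\ge1$, put $p=p_k$, set $g_h=0$ for $h>e^L$, and write the sum as $\sum_aF_a(p^ax)$, where
\[
F_a(y)=\sum_{h\in\Se_{k-1}(L)}g_{p^ah}(hy).
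\]
We apply Lemma~\ref{lem:sweep} with $W=1$. Condition (a) follows from \eqref{eq:count}, and (c) is the induction hypothesis. Each $h\in\Se_{k-1}(L)$ is coprime to $p$, so $\|F_a\|_{p,r}=\Oh_K(L^{k-1}/\eps)$. Hence $F_a$ exceeds $\eps L^{k-1}$ at only $\Oh_K(\eps^{-4})$ points of any coset. This gives (b) for large $L$ and proves the claim.

For the last step put $p=p_m$, set $f_h=0$ for $h>e^L$, and let
\[
F_a(y)=\sum_{h\in\Se_{m-1}(L)}f_{p^ah}(hy).
\]
We apply Lemma~\ref{lem:sweep} with $k=m$ and $W=R$. Again (a) is clear. Condition (c) follows from the claim, since
\[
F_{b,I}(y)=\sum_{h\in\Se_{m-1}(L)}g_h(hy)\qquad\text{with}\qquad g_h(y)=\frac1{|I|}\sum_{i\in I}f_{p^{b+i}h}(p^iy).
\]
To verify (b), cover $\Se_{m-1}(L)$ by the disjoint runs $\{h,hp_1,\dots,hp_1^{R-1}\}$, where $h\in\Se_{m-1}(L)$ and the exponent of $p_1$ in $h$ is divisible by $R$. There are $\Oh(L^{m-1}/R)$ runs. By Lemma~\ref{lem:orth} with $q=p_1$, the part of $F_a$ belonging to one run has norm $\Oh_K(R)$. Thus $\|F_a\|_{p,r}=\Oh_K(L^{m-1})$, and $F_a$ exceeds $\eps L^{m-1}$ at only $\Oh_K(\eps^{-2})$ points of any coset.

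We conclude that $\sum_{h\in\Se(L)}f_h(hx)$ is $m$-controlled with a constant $c$ that is independent of $L$. As $c\eps\le L^{-\gamma}$ for large $L$, the proposition follows.
\end{proof}

\section{Constructing Exceptional Points}\label{sec:lower}

Let $L$ be large, $0\le D\le L$ and $y\in[0,1)$. Let $Q=p_1^a$ be the largest power of $p_1$ not exceeding $e^{L-D}$. For $0\le v<Q$, let $J_v$ be the closed arc of length $e^{-L}/L$ with centre $x_v=(y+v)/Q$. These arcs are disjoint, and
\begin{equation}\label{eq:length}
\sum_v\lambda(J_v)\ge\frac{e^{-D}}{p_1L}.
\end{equation}
On them, the multiples of $Q$ reproduce the orbit of $y$:
\begin{equation}\label{eq:copy}
\operatorname{dist}(hQx,hy)\le1/L\qquad\text{for }x\in J_v,\ h\in\Se(D).
\end{equation}
On most of the arcs, the other terms cancel.

\begin{lem}\label{lem:plant}
Let $f$ be a trigonometric polynomial with $\int f\,d\lambda=0$. For all but $\Oh(QL^{-1/2})$ values of $v$, and all $x\in J_v$,
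\[
\sum_{h\in\Se(L)}f(hx)=\sum_{h\in\Se(D)}f(hy)+\Oh(L^{m-1/4}).
\]
If $f$ is only continuous, with integral $0$, the same holds with $o(Q)$ exceptions and error $o(L^m)$. All estimates are uniform in $D$ and $y$.
\end{lem}

\begin{proof}
Replacing $x$ by $x_v$ changes the left side by $\Oh(L^{m-1})$. At $x_v$, the terms with $Q\mid h$ add up to $\sum_{h\in\Se(L-\log Q)}f(hy)$. By \eqref{eq:count}, this differs from the sum on the right by $\Oh(L^{m-1})$.

Let $H$ be the set of the remaining $h$. For a fixed integer $n\ne0$,
\[
\frac1Q\sum_{v}\Big|\sum_{h\in H}e(nhx_v)\Big|^2\le\#\{(h,h')\in H^2:Q\mid n(h-h')\}.
\]
There are $\Oh(L^{2m-1})$ pairs with the same exponent of $p_1$. If the exponents are $b<b'<a$, then $(h-h')/p_1^b$ is coprime to $p_1$, so the divisibility forces $p_1^{a-b}\mid n$. This leaves $\Oh_n(1)$ values of $b$, and hence $\Oh_n(L^{2m-1})$ pairs. Chebyshev's inequality, applied for each frequency $n$ of $f$, proves the first assertion. The second follows by uniform approximation.
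\end{proof}

\section{The Large Deviation Estimates}\label{sec:ldp}

In this section $L=\log s_N$, so that $N=|\Se(L)|=\kappa L^m+\Oh(L^{m-1})$.

\begin{proof}[Proof of Theorem~\ref{thm:cos}]
Write $t=t_N$ and note that $t=L^{-o(1)}$. Fix a small $\eta>0$. If $|\sum c_ne(s_nx)|\ge tN$, then
\[
\sum_{n\le N}\operatorname{Re}\big(\zeta c_ne(s_nx)\big)\ge(1-\eta)tN
\]
for one of $\Oh_\eta(1)$ roots of unity $\zeta$. The functions $y\mapsto\operatorname{Re}(\zeta c_ne(y))$ belong to $\Te_1$. For $D=((1-2\eta)t)^{1/m}L$ and large $L$, we have $(1-\eta)tN>\kappa D^m+L^{m-\gamma}$ and $L^{1-\gamma}=o(D)$. Proposition~\ref{prop:upper} therefore bounds the measure by $\exp(-(1-\eta+o(1))D)$.

For the lower bound, use Lemma~\ref{lem:plant} with $y=0$ and $D=((1+\eta)t)^{1/m}L$, which is at most $L$ if $\eta$ is small. On at least half of the arcs, the cosine sum is at least $\kappa D^m-\Oh(L^{m-1/4})\ge tN$. By \eqref{eq:length}, these arcs have total measure at least $\exp(-(1+o(1))D)$. Now let $\eta\to0$.
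\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ldp}]
For fixed $u\in\Se$, the sets $u\Se(L)$ and $\Se(L)$ have the same size and share $|\Se(L-\log u)|$ elements. By \eqref{eq:count},
\begin{equation}\label{eq:folner}
\sup_x|A_Ng(ux)-A_Ng(x)|\to0
\end{equation}
for every continuous $g$. Hence every limit point of the measures $\frac1N\sum_{n\le N}\delta_{s_nx_N}$ is invariant, whatever the points $x_N$ are. Moreover, $\int A_Nf\,d\mu=\int f\,d\mu$ for invariant $\mu$. These two facts show that
\begin{equation}\label{eq:max}
\max_xA_Nf(x)\to M^+.
\end{equation}
In particular, for $t>M^+$ the set $\{A_Nf\ge t\}$ is eventually empty.

Let $0<t\le M^+$ and let $\eta>0$ be small. Choose $N_0$ with $A_{N_0}f\le M^++\eta$, and let $g$ be a Fej\'er mean of $A_{N_0}f$ within distance $\eta$ of it. Then $g/(M^++\eta)\in\Te_K$ for some $K$. By \eqref{eq:folner}, $|A_Nf-A_Ng|\le2\eta$ for large $N$. We apply Proposition~\ref{prop:upper} with
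\[
D=\Big(\frac{t-3\eta}{M^++\eta}\Big)^{1/m}L
\]
and let $\eta\to0$, which gives
\begin{equation}\label{eq:tail}
\lambda\{A_Nf\ge t\}\le\exp\big(-I_f(t)L+o(L)\big).
\end{equation}
The same argument applies to $-f$. Since $I_f$ is monotone on either side of $0$, the upper bound for closed sets follows. We also see that $\lambda\{|A_Nf|<\eta\}\to1$ for every $\eta>0$.

Now let $0<t<M^+$ and $D=I_f(t)L$. By \eqref{eq:max}, there is a point $y=y_N$ with
\begin{equation}\label{eq:y}
\sum_{h\in\Se(D)}f(hy)=(M^++o(1))\kappa D^m=(t+o(1))N.
\end{equation}
Lemma~\ref{lem:plant} and \eqref{eq:length} show that $A_Nf=t+o(1)$ on a set of measure at least $\exp(-I_f(t)L+o(L))$. The case $M^-<t<0$ is symmetric. As $I_f$ is continuous on $[M^-,M^+]$, this proves the lower bound for open sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
The complement of an arc is an arc, so the absolute value in the definition of $\Delta_N$ can be dropped. Given $\eta>0$, choose finitely many continuous functions $\phi\colon\T\to[0,1]$ such that every arc $J$ satisfies $1_J\le\phi$ and $\int\phi\,d\lambda\le\lambda(J)+\eta$ for one of them. Put $f_\phi=\phi-\int\phi\,d\lambda$. Then
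\begin{equation}\label{eq:disc}
\Delta_N\le\max_\phi A_Nf_\phi+\eta.
\end{equation}
Each $f_\phi$ has $M^+\le1$, and thus $I_{f_\phi}(t')\ge(t')^{1/m}$ for $t'>0$. The upper bound follows from Theorem~\ref{thm:ldp}.

For the lower bound, take $t^{1/m}<u<1$, $D=uL$ and $y=0$. By \eqref{eq:copy}, if $x$ lies in any $J_v$, then at least $(u^m+o(1))N$ of the points $s_nx$ lie within $1/L$ of $0$. Hence $\Delta_N(x)\ge t$ for large $N$. Use \eqref{eq:length} and let $u\to t^{1/m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corr}]
Let $N=|\Se\cap[1,X]|$, so that $\log s_N\sim\log X$. Put $U(x)=\sum a(n)e(nx)$ and $V(x)=\sum b(n)e(nx)$. For suitable $c_n$ of modulus $1$, the sum over $h$ equals $\int U\overline VG\,d\lambda$, where $G(x)=\sum_{n\le N}c_ne(s_nx)$. Fix $t$ with $(1-2\delta)^m<t<1$, and let $E=\{|G|\ge tN\}$. By the Cauchy--Schwarz inequality and Parseval's identity, the integral is at most
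\[
tNX+NX^{1-\delta}\big(X\lambda(E)\big)^{1/2}.
\]
Theorem~\ref{thm:cos} gives $\lambda(E)\le X^{-t^{1/m}+o(1)}$. Since $t^{1/m}>1-2\delta$, the second term is $o(NX)$.
\end{proof}

\section{Hausdorff Dimensions}\label{sec:dim}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
It suffices to prove the upper bounds with ``$\ge t$'' and the lower bounds with ``$=t$''.

\emph{Upper bounds.} Let $0<\eta<t/2$. Choose an integer $T$ such that $f$ varies by at most $\eta$ on arcs of length $1/T$, and divide $\T$ into $Ts_N$ equal arcs. An arc that meets $\{A_Nf\ge t-\eta\}$ is contained in $\{A_Nf\ge t-2\eta\}$. By \eqref{eq:tail}, there are at most $s_N^{1-I_f(t-2\eta)+o(1)}$ such arcs. A point with $\limsup A_Nf\ge t$ lies in one of them for infinitely many $N$, and $\sum_Ns_N^{-\delta}$ converges for every $\delta>0$. Letting $\eta\to0$, we obtain
\begin{equation}\label{eq:dimupper}
\dim_H\{\limsup A_Nf\ge t\}\le1-I_f(t).
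\end{equation}
The bound for the discrepancy follows from this and \eqref{eq:disc}.

If $\sigma(x)\ge t$, then some limit point $\mu$ gives mass greater than $t-\eta$ to a compact set of Lebesgue measure zero. So there is a continuous $\phi\colon\T\to[0,1]$ with $\int\phi\,d\mu>t-\eta$ and $\int\phi\,d\lambda<\eta$. We can take $\phi$ from a fixed countable dense family of such functions. Then $\limsup A_Nf_\phi(x)\ge t-2\eta$, and \eqref{eq:dimupper} gives $\dim_H\{\sigma\ge t\}\le1-(t-2\eta)^{1/m}$.

\emph{Lower bounds.} Put $u=I_f(t)$ in the first case and $u=t^{1/m}$ in the other two. We may assume that $u<1$. Take a rapidly increasing sequence $N_k$, put $L_k=\log s_{N_k}$, and use the arcs of Section~\ref{sec:lower} with $L=L_k$ and $D=uL_k$. They have length $\delta_k=e^{-L_k}/L_k$, and their centres are spaced $1/Q_k$ apart, where $Q_k=\delta_k^{-(1-u)+o(1)}$. In the first case, choose $y$ as in \eqref{eq:y} and remove the $o(Q_k)$ exceptional arcs of Lemma~\ref{lem:plant}. In the other cases, take $y=0$.

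We build a Cantor set, starting from $\T$ with $\delta_0=1$. If $N_k$ is large enough, each arc of generation $k-1$ contains at least $n_k=\lceil\delta_{k-1}Q_k/2\rceil$ of the available arcs. We keep exactly $n_k$ of them as arcs of generation $k$. Let $\nu$ be the probability measure that gives mass $w_k=1/(n_1\cdots n_k)$ to each arc of generation $k$. By increasing $N_k$, we can ensure that $w_k\le\delta_k^{1-u-1/k}$.

Let $0<s<1-u$, and let $J$ be an arc with $\delta_k\le\lambda(J)<\delta_{k-1}$. It meets at most $\lambda(J)Q_k+2$ arcs of generation $k$. For large $k$, it follows that
\[
\nu(J)\le\frac{2w_{k-1}}{\delta_{k-1}}\lambda(J)+2w_k
\le2\delta_{k-1}^{s-1}\lambda(J)+2\delta_k^s\le4\lambda(J)^s.
\]
Thus $\nu$ vanishes on every set of dimension less than $1-u$.

Let $x$ belong to the Cantor set. In the first case, $A_{N_k}f(x)\to t$. In the other cases, \eqref{eq:copy} shows that $\liminf\Delta_{N_k}(x)\ge t$ and that every limit measure along $(N_k)$ has an atom of mass at least $t$ at $0$. So in each case the quantity under consideration is at least $t$. By the upper bounds, the set on which it exceeds $t$ is a countable union of sets of dimension less than $1-u$, and is therefore $\nu$-null. The quantity thus equals $t$ almost everywhere with respect to $\nu$, and the level set has dimension at least $1-u$.
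\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rudolph}]
For $t>(1-s)^m$, the set $\{\sigma\ge t\}$ has dimension less than $s$, and it is contained in a Borel set of the same dimension. Hence $\sigma(x)\le(1-s)^m$ for $\nu$-almost every $x$. Every limit point $\mu$ is invariant by \eqref{eq:folner}. The map $x\mapsto p_1x$ preserves both absolute continuity and singularity, so the absolutely continuous part of $\mu$ is preserved by it. By the Riemann--Lebesgue lemma, this part is a multiple of $\lambda$, which proves the inequality.

The measure $\nu$ constructed above with $u=1-s$ and $y=0$ satisfies the hypothesis, and $\sigma=(1-s)^m$ holds $\nu$-almost everywhere. So the constant is optimal.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

On the logarithmic scale, a single simplex of prescribed points accounts for the probability of a large deviation along a Hardy--Littlewood--P\'olya sequence. It also accounts for the dimensions of the exceptional sets. Any invariant measures that are still unknown can affect the answer only through the two numbers $M^+$ and $M^-$. We do not compute these numbers for general $f$.

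Theorem~\ref{thm:cos} covers deviations of size $N^{1-o(1)}$, and it leaves the range of smaller powers of $N$ open. For a deviation of size $z$, the Gaussian exponent $z^2/N$ and the exponent $(z/\kappa)^{1/m}$ of a simplex are comparable when $z$ has order $N^{m/(2m-1)}$. We expect the transition between the two regimes to take place there, but our argument does not prove this. Another open case is that of bases which are multiplicatively independent but not coprime, where Lemma~\ref{lem:orth} no longer applies.

\begin{thebibliography}{99}

\bibitem{AGKPR} C.~Aistleitner, N.~Gantert, Z.~Kabluchko, J.~Prochno and K.~Ramanan, \emph{Large deviation principles for lacunary sums}, Trans. Amer. Math. Soc. \textbf{376} (2023), 507--553.

\bibitem{BLMV} J.~Bourgain, E.~Lindenstrauss, P.~Michel and A.~Venkatesh, \emph{Some effective results for $\times a\times b$}, Ergodic Theory Dynam. Systems \textbf{29} (2009), 1705--1722.

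\bibitem{FQQ} A.~Fan, H.~Queff\'elec and M.~Queff\'elec, \emph{The Furstenberg set and its random version}, arXiv:2104.08944.

\bibitem{FP} K.~Fukuyama and B.~Petit, \emph{Le th\'eor\`eme limite central pour les suites de R.~C.~Baker}, Ergodic Theory Dynam. Systems \textbf{21} (2001), 479--492.

\bibitem{Fu} H.~Furstenberg, \emph{Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation}, Math. Systems Theory \textbf{1} (1967), 1--49.

\bibitem{GV} R.~F.~Gundy and N.~Th.~Varopoulos, \emph{A martingale that occurs in harmonic analysis}, Ark. Mat. \textbf{14} (1976), 179--187.

\bibitem{Ho} B.~Host, \emph{Nombres normaux, entropie, translations}, Israel J. Math. \textbf{91} (1995), 419--428.

\bibitem{KRW} D.~Krenn, D.~Ralaivaosaona and S.~Wagner, \emph{Multi-base representations of integers: asymptotic enumeration and central limit theorems}, Appl. Anal. Discrete Math. \textbf{9} (2015), 285--312.

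\bibitem{Ma} J.~M.~Marstrand, \emph{On Khinchin's conjecture about strong uniform distribution}, Proc. London Math. Soc. (3) \textbf{21} (1970), 540--556.

\bibitem{Na} R.~Nair, \emph{On strong uniform distribution}, Acta Arith. \textbf{56} (1990), 183--193.

\bibitem{Ph} W.~Philipp, \emph{Empirical distribution functions and strong approximation theorems for dependent random variables. A problem of Baker in probabilistic number theory}, Trans. Amer. Math. Soc. \textbf{345} (1994), 705--727.

\bibitem{Ru} D.~J.~Rudolph, \emph{$\times2$ and $\times3$ invariant measures and entropy}, Ergodic Theory Dynam. Systems \textbf{10} (1990), 395--406.

\bibitem{Us} S.~Usuki, \emph{$\times a$ and $\times b$ empirical measures, the irregular set and entropy}, Ergodic Theory Dynam. Systems \textbf{44} (2024).

\end{thebibliography}

\end{document}
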